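\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\gep}{\varepsilon}
\newcommand{\Dc}{\Delta_{\rm c}}

\title{Entropic repulsion of a clamped membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the membrane model on a box of side $2N+1$ in $\Z^n$, with
zero boundary conditions, conditioned to be non-negative on the whole
box. Buchholz, Deuschel, Kurt and Schweiger conjectured that for
$n=2,3$ this conditioning does not change the order $N^{(4-n)/2}$ of
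the maximum. We show that it does, and we find the correct order. For
every $n\geq3$ the average height is of order $N$, and for $n=3$ so is
the maximum. For $n=2$ the field, divided by
$N\sqrt{(\log\log N)/(2\pi)}$, converges uniformly to the solution of
an obstacle problem for the bilaplacian. In the absence of a maximum
principle, the proofs rest on localized Gaussian shifts, on
log-concavity and on a weighted inequality in the cube.
\\ \\
2020 \textit{Mathematics Subject Classification: 60K35, 60G15, 82B41,
31B30}
\\ \\
\noindent\textit{Keywords: membrane model; entropic repulsion; hard
wall; discrete bilaplacian; obstacle problem}
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to determine how high a Gaussian membrane, clamped at
the boundary of a box in $\Z^n$, is lifted by a hard wall placed under
the whole box.

The membrane model is the Gaussian field $\psi$ with energy
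$\frac12\sum_x|\Delta\psi_x|^2$. Its behaviour above a wall is
understood when the wall stays at macroscopic distance from the
boundary. In a box of size $N$, the field is then lifted to height of
order $\sqrt{\log N}$ if $n\geq5$ and $\log N$ if $n=4$: see
\cite{sa}, \cite{ku1} and \cite{ku2}. For $n=2,3$ the free field has
size $N^{(4-n)/2}$, see \cite{cdh} and \cite{ms}. It is proven in
\cite{bdks} that a wall at macroscopic distance from the boundary does
not change the order of its maximum.

A wall under the whole box is a much more singular constraint: by
\cite{bdks}, its probability for $n=2,3$ is exponentially small in
$N^{n-1}$. Buchholz, Deuschel, Kurt and Schweiger conjectured in the
same paper that the conditional expectation of the maximum is
nevertheless still of order $N^{(4-n)/2}$. This would agree with the
picture for the lattice free field, where extending the wall to the
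boundary has a cost of surface order \cite{de}, but the repulsion
remains logarithmic.

We shall prove that the conjecture is false in both dimensions. The
expected maximum is of order $N$ for $n=3$, and it is asymptotic to an
identified constant times $N\sqrt{\log\log N}$ for $n=2$, where we also
find the limit shape. The height $N$ persists in all higher
dimensions. See Theorems \ref{th3} and \ref{th2} below.

The reason is that a membrane transmits slopes. The wall tilts the
field near the boundary, and the tilt is carried into the bulk. For
$n\geq3$ a slope of order one suffices to escape from the wall. For
$n=2$ the fluctuations at distance $d$ from the boundary have variance
about $d^2/(4\pi)$. Heuristically, a membrane with slope $s$ then touches
the wall with probability about $e^{-2\pi s^2}$ on each of $\log N$
scales, and it keeps rising until $e^{2\pi s^2}\approx\log N$.

Our method starts from an idea of Zambotti \cite[Section 3]{za}. In
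order to condition the Brownian excursion on its area, he moves a
Gaussian path along a profile supported away from the endpoints. The
effect of the move is explicit, and the singular part of the
conditioning is left untouched. We use such profiles at all scales, and
they give a sharp lower bound for the force exerted by the wall (Lemma
\ref{shift}). As in \cite[Sections 7 and 8]{za}, log-concavity and a
contact condition take the place of the maximum principle. To exploit
them we prove a weighted positivity inequality for $\Delta^2$ in the
cube (Proposition \ref{weighted}). Inequalities of this type go back to
Maz'ya, see \cite{mm} and the references there.

\section{The main results}

\subsection{The membrane above a wall}

Let $n\geq2$ and $\Lambda_N:=[-N,N]^n\cap\Z^n$. We denote by $\cH_N$
the space of real functions on $\Z^n$ which vanish outside $\Lambda_N$,
and by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product
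and the norm of $\ell^2(\Z^n)$. We set
$\Delta v_x:=\sum_{|e|=1}(v_{x+e}-v_x)$, and we write $\Dc$ for the
Laplacian of $\R^n$. The free and the conditioned membrane are the
probability measures on $\cH_N$
\[
\bbP_N(d\psi):=\frac1{Z_N}\,e^{-\frac12\|\Delta\psi\|^2}\,d\psi,
\qquad
\bbP_N^+:=\bbP_N(\,\cdot\,|\,\psi_x\geq0,\ \forall x\in\Lambda_N).
\]
The mean profile is $m_x:=\bbE_N^+[\psi_x]$. Throughout, $N$ is large
and $c,C$ are positive constants independent of $N$. Our first result is

\begin{theorem}\label{th3}
Let $n\geq3$. Then
\[
cN\ \leq\ \frac1{|\Lambda_N|}\sum_xm_x\ \leq\
\Big(\frac1{|\Lambda_N|}\sum_xm_x^2\Big)^{1/2}\ \leq\ CN,
\]
and $\bbE_N^+[\max_x|\psi_x-m_x|]\leq C\sqrt{N\log N}$. If $n=3$, then
moreover
\[
cN\ \leq\ \bbE_N^+\big[\max_x\psi_x\big]\ \leq\ CN.
\]
\end{theorem}

\subsection{An obstacle problem}\label{obst}

Let $n=2$ and $Q:=(-1,1)^2$. The limit profile vanishes on $\partial Q$
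and has inward normal derivative $1$. These data have infinite energy
at the corners, and we subtract the singular part. The function
\[
T(a,b):=\frac2{\pi+2}\Big(a\arctan\frac ba+b\arctan\frac ab\Big),
\qquad a,b>0,
\]
is positive, biharmonic and homogeneous of degree one. It vanishes on
the two half-axes, with inward normal derivative $1$. Using a partition
of unity we fix a function $U_0$, smooth on $\overline Q$ minus the
corners, such that:
\begin{enumerate}
\item $U_0>0$ in $Q$, while on the sides $U_0$ vanishes and has inward
normal derivative $1$;
\item near each corner, $U_0=T(1-|y_1|,1-|y_2|)$.
\end{enumerate}
Notice that $\Dc^2U_0$ is bounded. For $Y\in U_0+H_0^2(Q)$ and
$\varphi\in H_0^2(Q)$ we set
\[
(\Dc^2Y,\varphi):=\int_Q\varphi\,\Dc^2U_0+\int_Q\Dc(Y-U_0)\,\Dc\varphi.
\]

\begin{definition}
We denote by $U$ the unique non-negative element of $U_0+H_0^2(Q)$ such
that
\begin{equation}\label{vi}
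(\Dc^2U,Y-U)\geq0\qquad\text{for all non-negative }Y\in U_0+H_0^2(Q).
\end{equation}
\end{definition}

\noindent Existence and uniqueness hold because \eqref{vi} characterizes
$U-U_0$ as the minimizer of the coercive quadratic functional
$\frac12\int|\Dc\varphi|^2+\int\varphi\,\Dc^2U_0$ on the closed convex
set $\{\varphi\geq-U_0\}$ of $H_0^2(Q)$. The function $U$ is continuous
on $\overline Q$ and does not depend on the choice of $U_0$. It is not
identically zero, since $U_0\notin H_0^2(Q)$.

\subsection{The limit shape in dimension two}

We set
\[
\ell(t):=\sqrt{\frac{\log\log t}{2\pi}},\qquad s_N:=\ell(N).
\]
Our second result is

\begin{theorem}\label{th2}
Let $n=2$. Then
\[
\lim_{N\to\infty}\ \bbE_N^+\left[\max_{x\in\Lambda_N}
\left|\frac{\psi_x}{Ns_N}-U\Big(\frac xN\Big)\right|\right]=0.
\]
In particular
$\bbE_N^+[\max_x\psi_x]\sim(\max U)\,N\sqrt{(\log\log N)/(2\pi)}$.
\end{theorem}

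\subsection{Remarks on higher dimensions}

Theorems \ref{th3} and \ref{th2} show that
$N^{-(4-n)/2}\,\bbE_N^+[\max\psi]$ diverges for $n=2$ and $n=3$, contrary
to the conjecture of \cite{bdks}. For $n\geq3$ we do not identify a
limit shape. The boundary slope is then created on the lattice scale,
and there is no reason to expect a simple formula for it. For $n\geq4$
our upper bound concerns the quadratic mean of the field and not its
maximum.

\section{Notation and estimates for the free membrane}

\subsection{Distances and a weight}

Let $Q:=(-1,1)^n$. For $y\in Q$ we denote by
$\delta(y)\leq\varrho(y)$ the two smallest of the numbers $1-|y_i|$. We
set
\[
W(y):=\frac12\Big(\sum_{i=1}^n\frac1{1-y_i^2}\Big)^{-1}.
\]
This function is concave, being a multiple of the harmonic mean of
positive concave functions. Let $a$ be the smallest of the $1-y_i^2$
and $R$ the sum of the inverses of the others. Then $2W=a/(1+aR)$,
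with $aR\leq n-1$ and $|D^k(aR)|\leq C_k\varrho^{-k}$. Therefore
\begin{equation}\label{W}
\frac\delta{2n}\leq W\leq\delta,\qquad
|D^kW|\leq C_k\,\varrho^{1-k},\quad k\geq1,
\end{equation}
and $W$ has inward normal derivative $1$ on the open faces.

We set $M:=N+20$ and, for $x\in MQ$,
\[
d(x):=M\delta(x/M),\qquad r(x):=M\varrho(x/M),\qquad w(x):=MW(x/M).
\]
Then $d\geq20$ on $\Lambda_N$, and counting points gives
\begin{equation}\label{count}
\sum_{x\in\Lambda_N}\big(d^{-2}+r^{-1}\big)\leq CN^{n-1}.
\end{equation}

\subsection{Lattice functions}

Let $\nabla_iv_x:=v_{x+e_i}-v_x$ and
$\nabla^2v:=(\nabla_i\nabla_jv)_{i,j}$. Summation by parts gives
$\|\nabla^2v\|=\|\Delta v\|$ for $v\in\cH_N$. The one-dimensional Hardy
inequalities, applied in each coordinate direction, give
\begin{equation}\label{hardy}
\sum_x\big(d^{-2}|\nabla v|^2+d^{-4}v^2\big)\leq C\|\Delta v\|^2.
\end{equation}
We shall also use the norm
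\begin{equation}\label{star}
\|v\|_*^2:=\sum_x\Big(d\,|\nabla^2v|^2+\frac{v^2}{r\,d^2}\Big)
\ \geq\ M^{-3}\|v\|^2.
\end{equation}

Let $b$ be the centered cubic B-spline and
$\tilde v(y):=\sum_xv_x\prod_ib(y_i-x_i)$. Then $\tilde v\in C_c^2(MQ)$,
and $\tilde v\geq0$ if $v\geq0$. Each $\partial_i\partial_j\tilde v(y)$
is a convex combination of nearby values of $\nabla_i\nabla_jv$, with
kernels of integral one. Moreover $\tilde v(x)-v_x$ is a fixed finite
combination of second differences for $x\in\Z^n$. Hence, using Jensen's
inequality,
\begin{equation}\label{spline}
\int|D^2\tilde v|^2\leq\|\Delta v\|^2,\qquad
\int d\,|D^2\tilde v|^2\leq C\|v\|_*^2,\qquad
|\tilde v(x)-v_x|\leq C\|\Delta v\|.
\end{equation}

\subsection{Two inequalities in the continuum}

\begin{lemma}\label{boggio}
Let $\mathbb H:=\R\times(0,\infty)$. For all $f\in H_0^2(\mathbb H)$
and $y\in\mathbb H$,
\[
f(y)^2\leq\frac{y_2^2}{4\pi}\int|\Dc f|^2.
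\]
For each $\gep>0$ there is a non-negative
$\Phi\in C_c^\infty(\mathbb H)$ with $\int|\Dc\Phi|^2=1$ and
$\Phi(0,1)\geq(1-\gep/2)/\sqrt{4\pi}$.
\end{lemma}
\noindent{\bf Proof}. The Green function of the clamped half-plane is
given by Boggio's formula, see \cite{ggs}:
\[
G_y(z)=\frac1{16\pi}\left[4y_2z_2-|z-y|^2
\log\Big(1+\frac{4y_2z_2}{|z-y|^2}\Big)\right].
\]
It is non-negative, $G_y(y)=y_2^2/(4\pi)$, and
$f(y)=\int\Dc f\,\Dc G_y$. At infinity $|D^kG_y(z)|\leq C|z|^{-k}$. We
cut off $G_y$ at infinity, translate it upwards and mollify it. This
produces non-negative functions in $C_c^\infty(\mathbb H)$ which
converge to $G_y$ in energy and at $y$. Thus
$\int|\Dc G_y|^2=G_y(y)$, and both claims follow. \qed

\begin{lemma}\label{embed}
Let $n\in\{2,3\}$, $f\in C_c^2(Q)$ and
$[f]^2:=\int_Q\delta\,|D^2f|^2$. Then
\[
\|Wf\|_{H^2(Q)}\leq C[f],\qquad |f|\leq C\,\delta^{(3-n)/2}\,[f].
\]
\end{lemma}
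\noindent{\bf Proof}. We use the improved Poincar\'e inequality of
\cite{bs}: on a bounded Lipschitz domain $S$,
\[
\int_S|g-g_S|^2\leq C_S\int_S{\rm dist}(\cdot,\partial S)^2\,|Dg|^2,
\]
where $g_S$ is the average of $g$. By scaling, the constant is uniform
over boxes of bounded aspect ratio. Taking $S=Q$ and $g=Df$, which has
zero average, we get $\int|Df|^2\leq C[f]^2$. Hardy's inequality then
gives $\int\delta^{-2}f^2\leq C[f]^2$, and the first claim follows from
\eqref{W}.

Fix $y\in Q$ and let $S_\lambda:=Q\cap(y+(-2\lambda,2\lambda)^n)$,
$\lambda\leq1$. On $S_\lambda$ we have
${\rm dist}(\cdot,\partial S_\lambda)^2\leq2\lambda\delta$. So the
quadratic mean of $Df-(Df)_{S_\lambda}$ on $S_\lambda$ is at most
$C\lambda^{(1-n)/2}[f]$. Summing over dyadic scales, starting from
$S_1=Q$, we obtain the same bound for the quadratic mean of $Df$. Now
take $\lambda=\delta(y)$. Since $f$ vanishes on a face of $S_\lambda$,
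its quadratic mean on $S_\lambda$ is at most $C\lambda^{(3-n)/2}[f]$. On
the ball of center $y$ and radius $\lambda/2$ we also have
$\|D^2f\|_{L^2}\leq C\lambda^{-1/2}[f]$. The rescaled embedding
$H^2\subset L^\infty$ on this ball gives the second claim. \qed

\subsection{Size of the free field}

\begin{lemma}\label{free}
If $n\geq3$, then $\bbE_N[\psi_x^2]\leq Cd(x)$. If $n=2$, then
\[
\bbE_N[\psi_x^2]\leq\Big(\frac{d(x)}{\sqrt{4\pi}}+C\Big)^2,
\qquad
\bbE_N\big[\max_{x\in B}|\psi_x|\big]\leq C\lambda,
\]
for every $B\subset\Lambda_N$ of diameter at most $\lambda$ on which
$d\leq\lambda$.
\end{lemma}
\noindent{\bf Proof}. The standard deviation of a linear functional of
$\psi$ is its supremum over $\{v\in\cH_N:\|\Delta v\|\leq1\}$. Let $v$
belong to this set. For $n=2$ the variance bound follows from
\eqref{spline} and Lemma \ref{boggio}.

If $d(x)\leq\lambda$, the ball of center $x$ and radius $3\lambda$
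contains a ball of radius $\lambda$ on which $\tilde v=0$. The
Poincar\'e and Sobolev inequalities on the larger ball give
$|\tilde v(x)|\leq C\lambda^{1/2}$ for $n=3$. This proves the claim for
$n=3$. For $n\geq4$ we restrict $v$ to a three-dimensional lattice slice
through $x$ which contains the direction of the nearest face.

For $n=2$ the same inequalities give
$|\tilde v(x)-\tilde v(x')|^2\leq C\lambda|x-x'|$ on $B$. By
\eqref{spline}, $\bbE_N[(\psi_x-\psi_{x'})^2]\leq C\lambda|x-x'|$, and
Dudley's entropy bound yields the last claim. \qed

\section{The contact measure}

For $x\in\Lambda_N$ let $\eta_x\geq0$ be the value at $0^+$ of the
density of $\psi_x$ under $\bbP_N^+$. The derivative of
$e^{-\|\Delta\psi\|^2/2}$ with respect to $\psi_x$ is
$-(\Delta^2\psi)_x\,e^{-\|\Delta\psi\|^2/2}$. Integrating it over the
positive orthant we find
\begin{equation}\label{ibp}
\Delta^2m=\eta\qquad\text{on }\Lambda_N.
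\end{equation}
Thus $\eta$ is the force exerted by the wall. In this section we compare
it with $m$.

\subsection{A localized shift}

\begin{lemma}\label{shift}
Let $\phi\in\cH_N$ be non-negative, with $\|\Delta\phi\|=1$. If
$\phi_x>0$, then
\[
\langle\phi,\eta\rangle\geq\frac1{\sqrt{2\pi}}
\exp\Big(-\frac{m_x^2}{2\phi_x^2}\Big).
\]
\end{lemma}
\noindent{\bf Proof}. Under $\bbP_N$ the variable
$\xi:=\langle\Delta\phi,\Delta\psi\rangle$ is standard Gaussian and
independent of $\psi':=\psi-\xi\phi$. Off the support of $\phi$ the
constraint $\psi\geq0$ involves only $\psi'$. On the support it reads
\[
\xi\geq A:=\max_{y:\,\phi_y>0}\,(-\psi'_y/\phi_y).
\]
Therefore $\bbE_N^+[\xi\,|\,\psi']=h(A)$, where
$h(a):=e^{-a^2/2}/\int_a^\infty e^{-t^2/2}dt$. The function $h$ is
increasing and convex, see \cite{sam}. By \eqref{ibp} we have
$\bbE_N^+[\xi]=\langle\phi,\eta\rangle\geq0$. Since
$A\geq\xi-\psi_x/\phi_x$, it follows that
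$\bbE_N^+[A]\geq-m_x/\phi_x$. By Jensen's inequality,
\[
\langle\phi,\eta\rangle=\bbE_N^+[h(A)]\geq h(-m_x/\phi_x),
\]
and we conclude since $h(a)\geq e^{-a^2/2}/\sqrt{2\pi}$. \qed

\subsection{An approximate contact condition}

The next lemma says that the wall exerts little force where $m$ exceeds
the fluctuations.

\begin{lemma}\label{contact}
Let $B\subset\Lambda_N$, $u\in\cH_N$ and
$\pi_B:=\bbP_N^+(\exists x\in B:\ m_x-\psi_x>u_x)$. If $\pi_B\leq1/2$,
then
\[
\sum_{x\in B}(m_x-u_x)_+\,\eta_x\leq2\pi_B.
\]
\end{lemma}
\noindent{\bf Proof}. Let $f:=(m-u)_+1_B$ and
$F(t):=\bbP_N^+(\psi\geq tf)$ for $t\geq0$. Marginals of log-concave
functions are log-concave \cite{pr}, so $F$ is log-concave. Since
$F(0)=1$ and $F'(0^+)=-\langle f,\eta\rangle$, we have
$\langle f,\eta\rangle\leq-\log F(1)$. Finally $F(1)\geq1-\pi_B$. \qed

\medskip\noindent
To estimate $\pi_B$ we use Harg\'e's inequality \cite{ha}. It states
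that if a centered Gaussian measure is reweighted by a log-concave
function and then recentered, the expectation of every convex function
can only decrease. Thus
\begin{equation}\label{harge}
\bbE_N^+[F(\psi-m)]\leq\bbE_N[F(\psi)]\qquad\text{for convex }F.
\end{equation}
By Lemma \ref{free}, together with the usual bound on the maximum of
Gaussian variables if $n\geq3$, we obtain
\begin{equation}\label{fluct}
\bbE_N^+\big[\max_x|\psi_x-m_x|\big]\leq
\begin{cases}CN,&n=2,\\ C\sqrt{N\log N},&n\geq3.\end{cases}
\end{equation}
Next let $Z_B(\psi):=\max_{x\in B}(-\psi_x/d(x))$ and
$\sigma_B^2:=\max_{x\in B}\bbE_N[\psi_x^2]/d(x)^2$. We apply
\eqref{harge} to $e^{\theta Z_B}$, $\theta>0$, and use Gaussian
concentration under $\bbP_N$. This gives
\begin{equation}\label{conc}
\bbP_N^+\big(Z_B(\psi-m)>\bbE_N[Z_B]+t\big)\leq e^{-t^2/(2\sigma_B^2)},
\qquad t\geq0.
\end{equation}

\subsection{The moment of the force}

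\begin{lemma}\label{moment}
For every $\kappa>0$,
\[
\sum_{x:\ r(x)\geq\kappa N}d(x)^2\,\eta_x\leq C_\kappa N^{-2}\sum_xm_x.
\]
\end{lemma}
\noindent{\bf Proof}. Consider the polynomial
\[
\Psi_x:=N^{2-4n}\prod_{i=1}^n\big((N+1)^2-x_i^2\big)\big((N+2)^2-x_i^2\big).
\]
It vanishes on the two lattice layers surrounding $\Lambda_N$. Hence
$\Delta^2(\Psi1_{\Lambda_N})=\Delta^2\Psi$ on $\Lambda_N$, and this is
bounded by $CN^{-2}$. Moreover $\Psi\geq c\,d^2(r/N)^{2n-2}$ on
$\Lambda_N$. By \eqref{ibp},
$\sum_{\Lambda_N}\Psi\eta=\sum m\,\Delta^2\Psi$, and the result follows
since $m\geq0$ and $\eta\geq0$. \qed

\section{A comparison result}

The energy $\|\Delta m\|^2$ is dominated by the boundary layer and is
too large to determine the height. The following inequality discounts
that layer.

\begin{prop}\label{weighted}
There are $c,C>0$, depending only on $n$, such that for all $v\in\cH_N$
\[
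\langle wv,\Delta^2v\rangle\geq c\,\|v\|_*^2-C\,\|\Delta v\|^2.
\]
\end{prop}
\noindent Its proof is given in Section \ref{secproof}. We shall use it
in the following form.

\begin{prop}\label{comp}
Let $u\in\cH_N$ and $\rho:\Lambda_N\to\R$. Suppose that for some
constant $A$
\[
\|\Delta u\|^2\leq AN^{n-1},\qquad
\langle d\,(m-u)_+,\eta\rangle\leq AN^{n-1},
\]
\[
|\Delta^2u-\rho|\leq A\big(d^{-2}r^{-1}+d^{-4}\big)\quad\text{on }\Lambda_N.
\]
Then $\|\Delta m\|^2\leq C_AN^{n-1}$ and
\[
c_0\,\|m-u\|_*^2\leq C_AN^{n-1}+\langle w\,(u-m),\rho\rangle,
\]
where $c_0>0$ depends only on $n$.
\end{prop}
\noindent{\bf Proof}. Let $z:=m-u$. By \eqref{ibp},
$\|\Delta z\|^2=\langle z,\eta\rangle-\langle\Delta z,\Delta u\rangle$.
Hence
\[
\|\Delta z\|^2\leq2\langle z_+,\eta\rangle+\|\Delta u\|^2\leq3AN^{n-1},
\]
which gives the first claim. By Proposition \ref{weighted} and
$w\leq d$,
\[
c\|z\|_*^2\leq C_AN^{n-1}+\langle wz,\eta\rangle-\langle wz,\Delta^2u\rangle
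\leq C_AN^{n-1}-\langle wz,\rho\rangle
+A\sum_x\Big(\frac{|z|}{d\,r}+\frac{|z|}{d^3}\Big).
\]
By Cauchy--Schwarz, \eqref{count} and \eqref{hardy}, the last sum is at
most $CN^{(n-1)/2}(\|z\|_*+\|\Delta z\|)$. Young's inequality concludes
the proof. \qed

\section{Proof of Theorem \ref{th3}}

Let $n\geq3$ and $u:=Kw\,1_{\Lambda_N}$. We apply \eqref{conc} to
$B=\{x\}$, for which $\bbE_N[Z_B]=0$ and $\sigma_B^2\leq C/d(x)$. If the
constant $K$ is large enough, then $\pi_{\{x\}}\leq e^{-d(x)}$ for all
$x$. By Lemma \ref{contact},
\[
\langle d\,(m-u)_+,\eta\rangle\leq2\sum_{x\in\Lambda_N}d\,e^{-d}\leq CN^{n-1}.
\]
Where $d\geq22$, \eqref{W} gives $|\nabla^2u|\leq C/r$ and
$|\Delta^2u|\leq C/r^3$. In the remaining layer both quantities are
bounded. By \eqref{count}, $\|\Delta u\|^2+\|u\|_*^2\leq CN^{n-1}$.
Proposition \ref{comp} now applies with $\rho=0$ and yields
\begin{equation}\label{apriori3}
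\|\Delta m\|^2+\|m\|_*^2\leq CN^{n-1}.
\end{equation}
By \eqref{star}, $\|m\|^2\leq CN^{n+2}$. This is the upper bound on the
quadratic mean.

For the lower bound let
$\Gamma:=\{x\in\Lambda_N:\ x_1=N,\ |x_j|\leq N/2\ \forall j\geq2\}$. By
\eqref{hardy} and \eqref{apriori3}, the average of $m_x^2$ over $\Gamma$
is bounded. Lemma \ref{shift}, with $\phi$ a multiple of $1_{\{x\}}$,
gives $\eta_x\geq c\,e^{-Cm_x^2}$. By Jensen's inequality,
$\sum_\Gamma\eta_x\geq cN^{n-1}$. Then Lemma \ref{moment} gives
$\sum_xm_x\geq cN^{n+1}$.

The bound on $\psi-m$ is \eqref{fluct}, and
$\bbE_N^+[\max\psi]\geq\max m\geq cN$. Finally let $n=3$ and
$f(y):=\tilde m(My)/M$. By \eqref{spline} and \eqref{apriori3} we have
$[f]\leq C$ and $|m_x-\tilde m(x)|\leq CN$. Lemma \ref{embed} gives
$\max m\leq CN$, and we conclude by \eqref{fluct}. \qed

\section{The comparison function in dimension two}\label{sec2d}

In this section and the next, $n=2$. We call $Y$ \emph{regular} if
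$Y-U_0\in C_c^\infty(Q)$ and $Y>0$ in $Q$. In this case $\Dc^2Y$ is
bounded, $Y$ is comparable to $\delta$, and
$|D^kY|\leq C_k\varrho^{1-k}$ for $k\geq1$.

We fix a regular $Y$ and $\gep\in(0,1]$. Constants denoted by $C$ may
depend on both, while $C_Y$ depends only on $Y$. We define
\[
Y_M(x):=MY(x/M),\qquad \tau:=(1+\gep)\,\ell(w)+K,\qquad
u:=\tau\,Y_M\,1_{\Lambda_N},
\]
where $K=K(Y)$ is chosen in the next lemma. Notice that
$5\leq d/4\leq w\leq d$ on $\Lambda_N$, so that
\begin{equation}\label{usize}
0\leq u\leq C_Y\,d\,\ell(d).
\end{equation}

The square is the union of four sectors, on each of which $d$ agrees
with an affine function $\hat d$. Both $w-\hat d$ and $Y_M-\hat d$
vanish on the corresponding side together with their gradients.
Integrating along normals we obtain, in that sector,
\begin{equation}\label{flat}
|D^k(w-\hat d)|+|D^k(Y_M-\hat d)|\leq C_k\,d^{2-k}/r,\qquad k\geq0.
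\end{equation}

\begin{lemma}\label{force2}
If $K=K(Y)$ is large enough, then
$\langle d\,(m-u)_+,\eta\rangle\leq CN$.
\end{lemma}
\noindent{\bf Proof}. For each $k$ we partition
$\Lambda_N\cap\{2^k\leq d<2^{k+1}\}$ into at most $CN2^{-k}$ cells $B$,
by intersecting it with a grid of squares of side $2^k$. By Lemma
\ref{free}, with absolute constants,
\[
\bbE_N[Z_B]\leq C,\qquad \sigma_B\leq\frac1{\sqrt{4\pi}}+C2^{-k}.
\]
Since $u\geq Kd/C_Y$, by \eqref{conc} we can choose $K$ so that
$\pi_B\leq1/2$ for all cells.

By \eqref{flat} there are $\kappa>0$ and $k_0$ such that
$u\geq(1+\gep/2)\,\ell(2^k)\,d$ on every cell of level $k\geq k_0$
contained in $\{d\leq\kappa r\}$. For such a cell \eqref{conc} gives, as
$k\to\infty$,
\[
\pi_B\leq\exp\big(-(1+o(1))\,2\pi\,(1+\gep/2)^2\,\ell(2^k)^2\big)
\leq C\,k^{-1-\gep/2}.
\]
At each level only a bounded number of cells meet $\{d>\kappa r\}$. By
Lemma \ref{contact},
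\[
\langle d\,(m-u)_+,\eta\rangle\leq
CN\sum_{k\geq1}k^{-1-\gep/2}+C\sum_{k:\,2^k\leq M}2^k\leq CN.\qed
\]

\begin{lemma}\label{ucalc}
We have $\|\Delta u\|^2\leq CN$ and $\|u\|_*^2\leq CNs_N^2$. Moreover, on
$\Lambda_N$,
\begin{equation}\label{bilap}
\Delta^2u=(1+\gep)\,\frac{s_N}{M^3}\,(\Dc^2Y)\Big(\frac xM\Big)+\beta
+O\big(d^{-2}r^{-1}+d^{-4}\big),
\end{equation}
where $0\leq\beta\leq C_0/(d^3\,\ell(d)\log d)$ with an absolute constant
$C_0$.
\end{lemma}
\noindent{\bf Proof}. In a layer $\{d\leq d_0\}$ of fixed width, $u$ and
its differences are bounded. Such a layer contributes $O(N)$ to both
norms, and \eqref{bilap} holds there with $\beta=0$. So we may take
$d>d_0$, with $d_0\geq22$ a large absolute constant.

For $k\geq1$ we have $|\ell^{(k)}(t)|\leq C_kt^{-k}/\log t$, and hence
$|D^k\tau|\leq C_kd^{-k}/\log d$. Therefore
\[
|\nabla^2u|\leq\frac{Cs_N}r+\frac C{d\log d},
\]
and the two norm bounds follow by summation.

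Replacing $\Delta^2u$ with $\Dc^2(\tau Y_M)$ makes an error bounded by
the fifth derivatives of $\tau Y_M$. These are
$O(\tau r^{-4}+d^{-4})$, which is admissible in \eqref{bilap}. We expand
$\Dc^2(\tau Y_M)$ by the Leibniz rule. The term in which $\tau$ is not
differentiated is $\tau M^{-3}(\Dc^2Y)(x/M)$. Since
\begin{equation}\label{taubar}
|\tau-(1+\gep)s_N|\leq C\big(1+\log(M/d)\big),
\end{equation}
it agrees with the first term of \eqref{bilap} up to $O(d^{-2}r^{-1})$.

In the other terms we replace $Y_M$ with $\hat d$ and $\tau$ with
$(1+\gep)\ell(\hat d)+K$. By \eqref{flat},
$|D^k(\ell(w)-\ell(\hat d))|\leq C_kd^{1-k}/r$, so the error is again
$O(d^{-2}r^{-1})$. After this replacement the terms add up to
$\beta:=(1+\gep)F^{(4)}(d)$, where $F(t):=t\,\ell(t)$. Writing
$\ell(t)=\lambda(\log t)$, we compute
\[
F^{(4)}(t)=t^{-3}\big(2\lambda'-\lambda''-2\lambda'''+\lambda^{(4)}\big)(\log t)
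\ \sim\ \frac1{2\pi\,t^3\,\ell(t)\log t},\qquad t\to\infty.
\]
This gives the bounds on $\beta$ for $d>d_0$. \qed

\medskip\noindent
By the last two lemmas and Proposition \ref{comp} we have
$\|\Delta m\|^2\leq CN$ and
\begin{equation}\label{main}
c_0\,\|m-u\|_*^2\leq CN+J_1+J_2,
\end{equation}
where
\[
J_1:=(1+\gep)\frac{s_N}{M^3}\sum_xw\,(u-m)\,(\Dc^2Y)\Big(\frac xM\Big),
\qquad
J_2:=C_0\sum_{x\in\Lambda_N}\frac{(u-m)_+}{d^2\,\ell(d)\log d}.
\]

\section{Convergence of the mean profile}

By \eqref{usize} and $m\geq0$, each term of $J_2$ is at most
$C_Y/(d\log d)$. We also note that
\begin{equation}\label{loglog}
\sum_{x\in\Lambda_N}\frac1{d\log d}\leq CNs_N^2.
\end{equation}

\begin{lemma}\label{apriori2}
We have $\|m\|_*^2\leq CNs_N^2$ and $\sum_xm_x\leq CN^3s_N$.
\end{lemma}
\noindent{\bf Proof}. Take $Y=U_0$ and $\gep=1$. By \eqref{star},
$|J_1|\leq Cs_NN^{1/2}\|m-u\|_*$, and by \eqref{loglog},
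$J_2\leq CNs_N^2$. So \eqref{main} and Lemma \ref{ucalc} give the first
bound. The second follows from \eqref{star} and Cauchy--Schwarz. \qed

\medskip\noindent
We now use the localized shift to show that $J_2$ is small. This is
where the constant $2\pi$ is seen to be exact.

\begin{lemma}\label{J2}
For every regular $Y$ and $\gep\in(0,1)$,
\[
\limsup_{N\to\infty}\frac{J_2}{Ns_N^2}\leq C_Y\,\gep.
\]
\end{lemma}
\noindent{\bf Proof}. Let
$\cG:=\{x\in\Lambda_N:\ r>\gep N,\ d_1\leq d\leq\kappa N\}$. We shall take
$d_1$ large and $\kappa$ small, depending on $Y$ and $\gep$. The sum in
\eqref{loglog} is at most $C_Y\gep Ns_N^2$ when restricted to
$\{r\leq\gep N\}$. It is $O(N)$ when restricted to $\{d<d_1\}$ or to
$\{d>\kappa N\}$. So it is enough to consider the points of $\cG$.

By \eqref{flat} we may assume that $u\leq(1+2\gep)\,d\,\ell(d)$ on $\cG$.
We call $x\in\cG$ \emph{low} if $m_x<(1-\gep)\,d\,\ell(d)$. At the other
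points of $\cG$ we have $(u-m)_+\leq3\gep\,d\,\ell(d)$. By \eqref{loglog}
they contribute at most $C_Y\gep Ns_N^2$ to $J_2$. It remains to show
that
\begin{equation}\label{low}
\sum_{x\ {\rm low}}\frac1{d(x)\log d(x)}\leq CNs_N.
\end{equation}

Let $\Phi$ be given by Lemma \ref{boggio} and let $x\in\cG$. We use
coordinates in which the nearest side of $MQ$ is the horizontal axis
and $x=(0,d)$, $d=d(x)$. We set $\phi^x_y:=a_x\,d\,\Phi(y/d)$, with $a_x$
such that $\|\Delta\phi^x\|=1$. By convergence of Riemann sums,
$a_x\to1$ as $d\to\infty$. For $d_1$ large and $\kappa$ small we
therefore have $\phi^x\in\cH_N$,
\[
\phi^x_x\geq\frac{(1-\gep)\,d(x)}{\sqrt{4\pi}},\qquad 0\leq\phi^x\leq Cd(x),
\]
and every $y$ in the support of $\phi^x$ satisfies
\[
|y-x|\leq Cd(x),\qquad d(x)\leq Cd(y),\qquad r(y)\geq\gep N/2.
\]
If $x$ is low, then
$m_x^2/(2(\phi^x_x)^2)\leq2\pi\ell(d(x))^2=\log\log d(x)$, and Lemma
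\ref{shift} gives
\[
\langle\phi^x,\eta\rangle\geq\frac1{\sqrt{2\pi}\,\log d(x)}.
\]
A given $y$ lies in at most $Cd(y)^2$ of the supports. Hence the left
side of \eqref{low} is at most
\[
C\sum_{x\in\cG}\frac{\langle\phi^x,\eta\rangle}{d(x)}
\leq C\sum_{y:\ r(y)\geq\gep N/2}d(y)^2\eta_y
\leq CN^{-2}\sum_xm_x\leq CNs_N,
\]
by Lemmas \ref{moment} and \ref{apriori2}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{th2}}. Set $f_N(y):=\tilde m(My)/(Ms_N)$. By
\eqref{spline} and Lemma \ref{apriori2}, $[f_N]\leq C$. By Lemma
\ref{embed}, $|f_N|\leq C\delta^{1/2}$ and $Wf_N$ is bounded in
$H_0^2(Q)$. In particular $(f_N)$ is bounded in $H^2_{\rm loc}(Q)$ and
relatively compact in $C(\overline Q)$. Let $f$ be the limit of a
subsequence. Then $f\geq0$ and $Wf\in H_0^2(Q)$. We shall prove that
$f=U$.

Fix a regular $Y$ and $\gep\in(0,1)$. By \eqref{spline},
$|m_x-\tilde m(x)|\leq CN^{1/2}$. Together with \eqref{taubar}, this
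shows that along the subsequence, uniformly on $\Lambda_N$,
\begin{equation}\label{unif}
\frac{m_x}{Ms_N}-f\Big(\frac xM\Big)\to0,\qquad
\frac{u_x}{Ms_N}-(1+\gep)\,Y\Big(\frac xM\Big)\to0.
\end{equation}
We divide \eqref{main} by $Ms_N^2$ and pass to the limit, using
\eqref{star} and Lemma \ref{J2}:
\[
c_0\int_Q\big(f-(1+\gep)Y\big)^2\leq
(1+\gep)\int_QW\big((1+\gep)Y-f\big)\,\Dc^2Y+C_Y\gep.
\]
Notice that $WU_0\in H_0^2(Q)$, since $|D^k(WU_0)|\leq C\delta^{2-k}$ for
$k\leq2$. Letting $\gep\to0$ we obtain, for every regular $Y$,
\begin{equation}\label{minty}
c_0\int_Q(f-Y)^2\leq\big(\Dc^2Y,\,W(Y-f)\big).
\end{equation}

We now approximate $U$ by regular functions. Given $t\in(0,1)$, choose
$\varphi\in C_c^\infty(Q)$ with
$\|\Dc(U_0+\varphi-U)\|_{L^2}\leq t^2$. By Lemma \ref{boggio},
$U_0+\varphi\geq U-t^2\delta\geq-t^2\delta$. Hence
\[
Y_t:=tU_0+(1-t)(U_0+\varphi)\geq(ct-t^2)\,\delta
\]
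is regular for small $t$, and $Y_t-U\to0$ in $H_0^2(Q)$ as $t\to0$. By
Lemma \ref{embed}, multiplication by $W$ is bounded on $H_0^2(Q)$. So
\eqref{minty} holds with $Y=U$.

The function $U-W(U-f)=(1-W)U+Wf$ is non-negative and belongs to
$U_0+H_0^2(Q)$. By \eqref{vi}, $(\Dc^2U,W(U-f))\leq0$, and therefore
$f=U$. Thus the first convergence in \eqref{unif} holds along the whole
sequence, with $f=U$. Since $M/N\to1$, $U$ is uniformly continuous and
$s_N\to\infty$, the theorem follows from \eqref{fluct}. \qed

\section{Proof of Proposition \ref{weighted}}\label{secproof}

We start with the properties of the weight. On $Q$ we set
\[
g_i:=\frac1{1-y_i^2},\qquad G:=\sum_ig_i,\qquad
\omega:=\frac1G=2W,\qquad p_i:=-\partial_i^2\omega.
\]

\begin{lemma}\label{weight}
\begin{enumerate}
\item $\sum_ip_ig_i^2\geq c/(\varrho\,\delta^2)$.
\item $\frac12\Dc^2\omega\geq-\sum_i\big(\frac12\partial_i^2p_i+p_ig_i^2\big)$.
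\item On each segment in $Q$ parallel to $e_i$, and for each Lipschitz
function $f$ with compact support in $(-1,1)$,
\[
\int\Big(2p_i\,f'^2-\tfrac12(\partial_i^2p_i)\,f^2\Big)\,dy_i
\geq2\int p_ig_i^2f^2\,dy_i.
\]
\end{enumerate}
\end{lemma}
\noindent{\bf Proof}. Let $R_i:=G-g_i$. We have $g_i'^2=4g_i^4-4g_i^3$
and $g_i''=8g_i^3-6g_i^2$. Since $g_i\geq1$, it follows that
\[
2g_i^3\leq g_i''\leq8g_i^3,\qquad
0\leq t_i:=\frac{g_i'^2}{G\,g_i''}\leq\frac{g_i}{2G}.
\]
Differentiating $1/G$ we find, for $j\neq i$,
\begin{align}
p_i&=G^{-2}g_i''\,(1-2t_i)\ \geq\ G^{-3}g_i''R_i,\label{p}\\
\partial_i^2\partial_j^2\omega
&=2G^{-3}g_i''g_j''\,\big(1-3t_i-3t_j+12t_it_j\big).\label{mixed}
\end{align}
If $g_i$ is the largest term of $G$, then \eqref{p} gives
$p_i\geq2n^{-3}R_i\geq c/\varrho$, while $g_i\geq c/\delta$. This proves
(1).

The bracket in \eqref{mixed} equals
$\frac14+12(t_i-\frac14)(t_j-\frac14)$. It can be negative only if one
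of $t_i,t_j$ exceeds $1/3$. Suppose that $t_i>1/3$. Then $g_i>2G/3$, so
this happens for at most one index, and $\theta:=R_i/g_i<1/2$. For
every $j\neq i$ the bracket is at least
\[
1-3t_i\geq1-\frac3{2(1+\theta)}\geq-\Big(\frac12-\theta\Big).
\]
Using $\sum_{j\neq i}g_j''\leq8R_i^3$ and \eqref{p}, we obtain
\[
\sum_{j\neq i}\partial_i^2\partial_j^2\omega
\geq-16\,\theta^2\Big(\frac12-\theta\Big)\,p_ig_i^2\geq-p_ig_i^2.
\]
Since $\frac12\Dc^2\omega=-\frac12\sum_i\partial_i^2p_i+
\sum_{i<j}\partial_i^2\partial_j^2\omega$, this proves (2).

On a segment parallel to $e_i$ the quantity $R=R_i$ is constant. With
$L:=\sqrt{1+1/R}>1$ we have
\[
\omega=\frac1R-\frac1{R^2(L^2-y_i^2)},\qquad
p_i=\frac1{LR^2}\Big(\frac1{(L-y_i)^3}+\frac1{(L+y_i)^3}\Big).
\]
Thus $p_i$ is log-convex in $y_i$. Setting $h:=\sqrt{p_i}\,f$ and
integrating by parts, the left side in (3) becomes
\[
\int\Big(2h'^2+\tfrac12(\log p_i)''\,h^2\Big)\geq2\int h'^2
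\geq2\int\frac{h^2}{(1-y_i^2)^2}.
\]
The last step is Hardy's inequality on $(-1,1)$, whose ground state is
$\sqrt{1-y_i^2}$. This proves (3). \qed

\medskip\noindent
We turn to the lattice. We call a quantity \emph{negligible} if its
absolute value is at most $C\|\Delta v\|^2$. By \eqref{hardy}, this is
the case for the sum over $x$ of any product of two factors among
$|\nabla^2v|$, $d^{-1}|\nabla v|$ and $d^{-2}|v|$, evaluated at points
within a bounded distance of $x$. We shall use the bounds
$|D^kw|\leq C_kd^{1-k}$ without further mention.

Summation by parts gives
\[
\langle wv,\Delta^2v\rangle=
\sum_{i,j}\langle\nabla_i\nabla_j(wv),\nabla_i\nabla_jv\rangle.
\]
By the discrete Leibniz rule, up to a function of $\ell^2$ norm at most
$C\|\Delta v\|$, the first factor equals
\[
w\,\nabla_i\nabla_jv+(\partial_iw)\nabla_jv+(\partial_jw)\nabla_iv
+(\partial_i\partial_jw)\,v.
\]
The same rule gives
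\begin{align*}
\nabla_jv\,\nabla_i\nabla_jv&=\tfrac12\nabla_i\big((\nabla_jv)^2\big)
+O(|\nabla^2v|^2),\\
v\,\nabla_i\nabla_jv&=\tfrac12\nabla_i\nabla_j(v^2)-\nabla_iv\,\nabla_jv
+O(|\nabla v|\,|\nabla^2v|),
\end{align*}
where the error terms involve neighbouring points. We sum by parts again
and replace differences of derivatives of $w$ with derivatives. Up to a
negligible quantity, $\langle wv,\Delta^2v\rangle$ equals
\begin{equation}\label{identity}
\sum_x\Big(w|\nabla^2v|^2-(\Dc w)|\nabla v|^2-D^2w(\nabla v,\nabla v)
+\tfrac12(\Dc^2w)\,v^2\Big).
\end{equation}

The matrix $S:=-D^2w$ is non-negative definite, because $w$ is concave.
Hence, for $\zeta\in\R^n$,
\[
({\rm tr}\,S)|\zeta|^2+S(\zeta,\zeta)-2\sum_iS_{ii}\zeta_i^2
=\sum_{i<j}\big(S_{ii}\zeta_j^2+S_{jj}\zeta_i^2+2S_{ij}\zeta_i\zeta_j\big)
\geq0.
\]
Let $P_i:=-\partial_i^2w$ and $\gamma_i:=M/(M^2-x_i^2)$. By scaling,
Lemma \ref{weight} holds on $MQ$ with $w,P_i,\gamma_i,d,r$ in place of
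$\omega,p_i,g_i,\delta,\varrho$. By its part (2), the expression
\eqref{identity} is at least
\begin{equation}\label{lower}
\sum_xw|\nabla^2v|^2+\sum_i\sum_x\Big(2P_i(\nabla_iv)^2
-\tfrac12(\partial_i^2P_i)\,v^2-P_i\gamma_i^2v^2\Big).
\end{equation}

On each lattice line parallel to $e_i$ we apply part (3) to the
piecewise linear interpolation of $v$. The coefficient $P_i$ has
derivative $O(d^{-2})$. The coefficients $\partial_i^2P_i$ and
$P_i\gamma_i^2$ are $O(d^{-3})$ and have derivative $O(d^{-4})$.
Therefore, after summing over all lines, the integrals differ from the
corresponding sums by a negligible quantity. It follows that
\eqref{lower} is at least
\[
\sum_xw|\nabla^2v|^2+\sum_i\sum_xP_i\gamma_i^2v^2-C\|\Delta v\|^2.
\]
By \eqref{W} and part (1) of Lemma \ref{weight}, this is at least
$c\|v\|_*^2-C\|\Delta v\|^2$. \qed

\begin{thebibliography}{99}

\bibitem{bs} H.P. Boas, E.J. Straube (1988), {\it Integral inequalities
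of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. {\bf 103},
172--176.

\bibitem{bdks} S. Buchholz, J.-D. Deuschel, N. Kurt, F. Schweiger
(2019), {\it Probability to be positive for the membrane model in
dimensions 2 and 3}, Electron. Commun. Probab. {\bf 24}, paper no. 44.

\bibitem{cdh} A. Cipriani, B. Dan, R.S. Hazra (2019), {\it The scaling
limit of the membrane model}, Ann. Probab. {\bf 47}, 3963--4001.

\bibitem{de} J.-D. Deuschel (1996), {\it Entropic repulsion of the
lattice free field. II. The 0-boundary case}, Comm. Math. Phys.
{\bf 181}, 647--665.

\bibitem{ggs} F. Gazzola, H.-C. Grunau, G. Sweers (2010),
{\it Polyharmonic boundary value problems}, Lecture Notes in
Mathematics 1991, Springer.

\bibitem{ha} G. Harg\'e (2004), {\it A convex/log-concave correlation
inequality for Gaussian measure and an application to abstract Wiener
spaces}, Probab. Theory Related Fields {\bf 130}, 415--440.

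\bibitem{ku1} N. Kurt (2007), {\it Entropic repulsion for a class of
Gaussian interface models in high dimensions}, Stochastic Process. Appl.
{\bf 117}, 23--34.

\bibitem{ku2} N. Kurt (2009), {\it Maximum and entropic repulsion for a
Gaussian membrane model in the critical dimension}, Ann. Probab.
{\bf 37}, 687--725.

\bibitem{mm} S. Mayboroda, V. Maz'ya (2009), {\it Boundedness of the
gradient of a solution and Wiener test of order one for the biharmonic
equation}, Invent. Math. {\bf 175}, 287--334.

\bibitem{ms} S. M\"uller, F. Schweiger (2019), {\it Estimates for the
Green's function of the discrete bilaplacian in dimensions 2 and 3},
Vietnam J. Math. {\bf 47}, 133--181.

\bibitem{pr} A. Pr\'ekopa (1973), {\it On logarithmic concave measures
and functions}, Acta Sci. Math. (Szeged) {\bf 34}, 335--343.

\bibitem{sa} H. Sakagawa (2003), {\it Entropic repulsion for a Gaussian
lattice field with certain finite range interaction}, J. Math. Phys.
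{\bf 44}, 2939--2951.

\bibitem{sam} M.R. Sampford (1953), {\it Some inequalities on Mill's
ratio and related functions}, Ann. Math. Statist. {\bf 24}, 130--132.

\bibitem{za} L. Zambotti (2008), {\it A conservative evolution of the
Brownian excursion}, Electron. J. Probab. {\bf 13}, 1096--1119.

\end{thebibliography}
\end{document}
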